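# Chains of infinite order with finite mean memory: necessary and sufficient conditions for perfect simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize perfect simulation for chains of infinite order on a countable alphabet whose memory has finite mean under the stationary law. No continuity, monotonicity or non-nullness is assumed. A coupling from the past exists if and only if the chain is uniformly ergodic, and it can then be chosen with finite expected coalescence time. An equivalent condition, which also yields existence and uniqueness, is stated in terms of the kernel alone. This extends the theorem of Foss and Tweedie from countable Markov chains to chains of infinite order. Finite mean is the exact limit of the extension: under every non-summable tail bound on the memory, we construct a uniformly ergodic context tree which is not a factor of an i.i.d. process. We also obtain regeneration schemes, and criteria for two-sided finitary codings when uniform ergodicity fails.

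*Keywords:* chains of infinite order, probabilistic context trees, coupling from the past, finitary coding, regeneration scheme.

## 1. Introduction

We consider chains $(X_n)_{n\in\mathbb Z}$ on a countable alphabet whose transition probabilities may depend on the whole past. To produce one symbol, such a chain consults a suffix of the past of random length. Our only standing assumption is that this length has finite mean under the stationary law. The class contains all countable Markov chains, all kernels with summable continuity rate, and all probabilistic context trees with integrable context length. Transition probabilities may vanish and may be discontinuous.

Three questions arise. (i) Which of these chains can be simulated by the coupling from the past (CFTP) method of Propp and Wilson (1996)? (ii) Which can be simulated if the algorithm may also read the noise at future times? (iii) Which have a regeneration scheme?

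For Markov chains, Foss and Tweedie (1998) showed that the answer to (i) is uniform ergodicity. The answer to (ii) is aperiodicity together with exponential return times (Rudolph, 1982; Angel and Spinka, 2021).

For chains of infinite order, the literature mostly gives sufficient conditions. Comets, Fernández and Ferrari (2002), Gallo (2011) and Gallo and Garcia (2013) start their algorithms from symbols which appear spontaneously, whatever the past. Gallo (2011) asks whether such a non-nullness assumption is necessary, and points to the Foss–Tweedie theorem as a model. Algorithms without spontaneous symbols were later given by De Santis and Piccioni (2012), Garivier (2015), and De Santis, Laxa and Löcherbach (2025). The first and third of these works obtain the initial symbols from the coalescence of a finite-order Markov minorant of the kernel. A necessary and sufficient condition is known for continuous, strongly non-null, attractive kernels (Gallo and Takahashi, 2014).

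Our main result, Theorem 4.1, answers (i) for the whole class. A CFTP exists exactly when the chain is uniformly ergodic. This happens exactly when some string can be reached from every past with probability bounded below, and screens off the earlier past forever with positive probability. So the $\epsilon$-regular reference string of Gallo (2011), once it is allowed to appear after a delay, becomes a necessary condition.

The difficulty is that one update function has two competing tasks. It must drive all pasts to a common string, by choices which depend on the past. It must also read so little of the past that merged trajectories stay merged. Section 4 constructs a function which does both.

Proposition 4.1 answers (iii). Theorem 4.2 gives a general sufficient condition for (ii), and exact criteria in two subclasses. Theorem 4.3 shows that the finite mean assumption cannot be weakened.

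Section 2 contains the definitions and Section 3 some examples. The algorithm and the results are in Section 4, and the proofs in Sections 5 to 8.

## 2. Basic definitions

### 2.1. Kernels

Let $A\subset\mathbb N$ be the alphabet. We write $x_m^n=x_m\dots x_n$ and $X_{<t}=X_{-\infty}^{t-1}$, and we concatenate strings in chronological order.

A *kernel* consists of a non-empty Borel set $H\subset A^{-\mathbb N}$ of admissible pasts and of Borel transition probabilities $P(a|x)$, $x\in H$, such that $xa\in H$ whenever $P(a|x)>0$. The main case is $H=A^{-\mathbb N}$. Let $\mathbb P_x$ be the law of the chain with $X_{<0}=x$, and let $P(y|x)$ be the probability that it begins with the string $y$.

A law $\mu$ on $A^{\mathbb Z}$ is *compatible* with $P$ if, for all $t$ and $a$, almost surely $X_{<t}\in H$ and $\mu(X_t=a\mid X_{<t})=P(a|X_{<t})$. A stationary law is *totally ergodic* if it is ergodic under every positive power of the shift.

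A *probabilistic context tree* is a kernel for which $P(\cdot|x)$ depends only on the context $c_\tau(x)$. Here $\tau$ is a set of finite or infinite strings containing exactly one suffix $c_\tau(x)$ of each past.

### 2.2. Mean memory and autonomous strings

Let $[v]$ be the set of $x\in H$ which end with the finite string $v$. For $[v]\neq\emptyset$ put
$$
\alpha(a|v)=\inf_{x\in[v]}P(a|x),\qquad \omega(v)=1-\sum_a\alpha(a|v),\qquad \alpha(y_0^{n-1}|v)=\prod_{i=0}^{n-1}\alpha(y_i|vy_0^{i-1}),
$$
where the product is $0$ as soon as one factor is $0$. Then
$$
\alpha(y|v)\le\alpha(y|v'v)\le P(y|x)\qquad\text{for }x\in[v'v]. \tag{1}
$$

**Definition 2.1.** For a stationary compatible law $\mu$, let $\lambda_k=\mathbb E_\mu\,\omega(X_{-k}^{-1})$. We say that $\mu$ has *finite mean memory* if $\sum_k\lambda_k<\infty$.

The sequence $\lambda_k$ is the tail of the look-back distance in the random context representation of the kernel (see Kalikow, 1990; Oliveira, 2015). It is bounded by the continuity rate $\sup_{|v|=k}\omega(v)$. For a context tree it is bounded by $\mu(|c_\tau(X_{<0})|>k)$.

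The sums $\rho_n(v)=\sum_{|y|=n}\alpha(y|v)$ decrease to a limit $\rho(v)$. This limit is the survival probability of the chain which starts from $v$, moves according to $\alpha$, and is killed with probability $\omega$.

**Definition 2.2.** A string $w$ is *autonomous* if $\rho(w)>0$. It is *accessible* if there are $m\ge1$ and $\epsilon>0$ such that $\mathbb P_x(X_{<m}\in[w])\ge\epsilon$ for all $x\in H$.

### 2.3. Perfect simulation

Let $(\xi_t)_{t\in\mathbb Z}$ be i.i.d. in a standard Borel space. An *update function* is a Borel map $F$ such that $F(\xi_0,x)$ has law $P(\cdot|x)$, and $F(\cdot,x)$ takes only values of positive $P(\cdot|x)$-probability. The trajectory $X^{s,x}$ has past $x$ at time $s$ and satisfies $X^{s,x}_t=F(\xi_t,X^{s,x}_{<t})$ for $t\ge s$. Put
$$
\theta[t]=\sup\{s\le t:\ X_t^{s,x}\text{ does not depend on }x\in H\},\qquad \theta[t,t']=\inf_{t\le i\le t'}\theta[i].
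$$
These variables are measurable for the completed probability. All trajectories started at or before $\theta[t]$ agree at time $t$.

We call $F$ a *CFTP* if $\theta[0]>-\infty$ a.s. Its output is the sequence of these common values. If a stationary compatible law $\mu$ exists, the output has law $\mu$, as one sees by starting from a $\mu$-distributed past.

A kernel with stationary compatible law $\mu$ is *uniformly ergodic* if, for every string $v$,
$$
\sup_{x\in H}\big|\mathbb P_x(X_n^{n+|v|-1}=v)-\mu(v)\big|\longrightarrow0 .
$$

A *finitary coding* of $\mu$ is a shift-equivariant function of an i.i.d. sequence, with law $\mu$, in which $X_0$ is determined by $\xi_{-R}^{R}$ for an a.s. finite stopping radius $R$. It is *one-sided* if only $\xi_{-R}^0$ is read. Every CFTP gives a one-sided finitary coding.

## 3. Discussion and examples

For a context tree, $\alpha(\cdot|v)$ equals the transition probability as soon as $v$ ends with a context. Hence $w$ is autonomous whenever, for some $x\in[w]$,
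$$
\sum_{n\ge0}\mathbb P_x\big(|c_\tau(X_{<n})|>n+|w|\big)<1. \tag{2}
$$

### 3.1. Trees with a reference string

In Gallo (2011), the context has length $k+|w|+\ell(k)$, where $k$ is the distance to the last occurrence of a fixed string $w$. He assumes that the symbols of $w$ always have probability at least $\epsilon$, and that $\ell$ grows at a sufficiently small exponential rate. These assumptions give the context length a tail $O(n^{-1-\delta})$, uniformly in time and in the initial past in $[w]$. So the repeated string $w^j$ is accessible and, by (2), autonomous for large $j$. His perfect simulation, existence and uniqueness conclusions therefore follow from Theorem 4.1.

Now allow arbitrary transition probabilities. Suppose only that $\ell$ grows subexponentially and that a stationary compatible law charges $w$. A CFTP implies uniform ergodicity (Section 5.2). Uniform ergodicity gives the distance to the last $w$ an exponential tail, so the mean memory is finite. For these trees, Theorem 4.1 therefore says that a CFTP exists if and only if the chain is uniformly ergodic.

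### 3.2. A tree with no Markov minorant

On $\{1,2\}$, take the contexts $c\,2\,1^i$ with $|c|=i\ge0$, together with $1^\infty$. If $i$ is odd, the next symbol copies the oldest symbol of $c$. In all other cases it is a fair coin.

Here $\omega(1^k)=1$ for every $k$. So no symbol is spontaneous, and no Markov minorant of any order has mass bounded below. Nevertheless $2^j$ is accessible, with $m=j+1$ and $\epsilon=2^{-j-1}$. Any $i$ consecutive new symbols all equal $1$ with probability at most $2^{-\lfloor i/2\rfloor}$, so (2) holds for $2^j$ when $j$ is large. Theorem 4.1 gives existence, uniqueness, and a CFTP with finite expected coalescence time.

## 4. Perfect simulation algorithm and statement of the results

Let $w$ be autonomous and accessible, with constants $m$ and $\epsilon$. For $0\le j\le m$ put
$$
\eta=\frac{\epsilon}{2m+1},\qquad c_j=(2j+1)\eta,\qquad h_j(x)=\mathbb P_x(X_{<j}\in[w]).
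$$
Thus $h_m\ge c_m$, and $h_0$ is the indicator of $[w]$. We first replace $h_j$ by an approximation which can be read from a suffix.

Call $v$ *informative* if $[v]\ne\emptyset$, $|v|\ge|w|$ and $\rho_m(v)\ge1-\eta$. By (1), every extension $v'v$ with $[v'v]\neq\emptyset$ is then informative too. For $x\in[v]$, the non-negative numbers $P(y|x)-\alpha(y|v)$, $|y|=j$, add up to $1-\rho_j(v)\le\eta$. So $h_j$ oscillates by at most $\eta$ on $[v]$.

Let $\hat h_j(x)=\inf_{[v]}h_j$, where $v$ is the shortest informative suffix of $x$. If there is none, let $\hat h_j(x)=h_j(x)$. Then
$$
h_j-\eta\le\hat h_j\le h_j. \tag{3}
$$

A symbol $a$ with $P(a|x)>0$ is *good* for $(j,x)$ if $j=0$, or if $j\ge1$ and $\hat h_{j-1}(xa)\ge c_{j-1}$. Set
$$
\beta_j(a|v)=\begin{cases}\alpha(a|v)&\text{if }j=0\text{ or }va\text{ is informative},\\ 0&\text{otherwise.}\end{cases}
$$
This quantity does not decrease when $v$ is extended to the left. When it is positive, whether $a$ is good for $(j,x)$ does not depend on $x\in[v]$.

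Given $(j,x)$, split $P(a|x)$ into *pieces* $(k,a)$, $0\le k\le\infty$. For finite $k$, the mass of the piece is the increment at $k$ of the sequence $\beta_j(a|x_{-k}^{-1})$, the increment at $0$ being $\beta_j(a|\emptyset)$. The piece $(\infty,a)$ carries the rest. Order the pieces of positive mass lexicographically, which is a well-ordering. In this order:

- the pieces of good symbols receive consecutive intervals $[b,b')$, starting from $0$ and moving right;
- the other pieces receive consecutive intervals $(b,b']$, starting from $1$ and moving left.

The length of each interval is the mass of its piece. If $g$ is the total mass of the good symbols, the two families cover $[0,g)$ and $(g,1]$.

The noise is $\xi_t=(J_t,U_t)$, with $J_t$ uniform on $\{0,\dots,m\}$ and $U_t$ uniform on $[0,1]$, independently. Let $F((j,u),x)$ be the symbol whose interval contains $u$. At $u=g$, take the least symbol of positive probability. This is an update function.

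The intervals of the pieces with $k\le|v|$ are the same for all $x\in[v]$. Let $\hat F((j,u),v)$ be the corresponding symbol if $u$ lies in one of them, and $\star$ otherwise. For $a\in A$ we have
$$
\hat F(\xi,v)=a\ \Longrightarrow\ \hat F(\xi,v'v)=F(\xi,x)=a\quad\text{for all }x\in[v'v], \tag{4}
$$
$$
\mathbb P\big(\hat F(\xi_0,v)=a\mid J_0=j\big)=\beta_j(a|v). \tag{5}
$$

The *run from $w$ at time $s$* is the sequence $Y_t=\hat F(\xi_t,wY_s^{t-1})$, $t\ge s$, stopped at its first $\star$. For $s+m\le t\le\infty$, let $E(s,t)$ be the event that

- $J_{s+i}=m-i$ and $U_{s+i}<\eta$ for $0\le i<m$, and
- the run from $w$ at time $s+m$ has no $\star$ up to and including time $t$.

**Algorithm 1** (sample of $X_0^n$).

1. Set $s=-m$ and draw $\xi_s,\dots,\xi_n$.
2. While $E(s,n)$ fails, decrease $s$ by one and draw $\xi_s$.
3. Return the symbols at times $0,\dots,n$ of the run from $w$ at time $s+m$.

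**Theorem 4.1** (Perfect simulation). *Let $P$ have a stationary compatible law $\mu$ with finite mean memory. The following are equivalent.*

1. *$P$ admits a CFTP.*
2. *$P$ is uniformly ergodic.*
3. *Some string is both autonomous and accessible.*
4. *$P$ admits a CFTP with $\mathbb E|\theta[0]|<\infty$ and $\theta[0,\infty]>-\infty$ a.s.*

*In that case $\mu$ is the only compatible law, stationary or not, and Algorithm 1 stops a.s. and samples from $\mu$.*

*Moreover, for an arbitrary kernel with $H$ closed, condition 3 implies that a stationary compatible law exists and has finite mean memory.*

For continuous kernels, the criterion reduces to uniqueness and aperiodicity.

**Corollary 4.1.** *Let $A$ be finite, $H$ closed, and $P$ continuous, possibly with zeros. Let $\mu$ be a stationary compatible law with finite mean memory. Then $P$ admits a CFTP if and only if $\mu$ is the only stationary compatible law and is totally ergodic.*

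The criterion also governs one-sided codings which do not come from an update function.

**Corollary 4.2.** *A stationary law $\mu$ with finite mean memory has a one-sided finitary coding if and only if, for every string $v$,*
$$
\mu(X_n^{n+|v|-1}=v\mid X_{<0})\longrightarrow\mu(v)\quad\text{in }L^\infty(\mu).
$$
*The coding can then be chosen with finite expected radius.*

Regeneration requires no uniformity.

**Proposition 4.1** (Regeneration scheme). *Let $\mu$ be ergodic with finite mean memory. On an extension of the probability space, a stationary set of times cuts $X$ into strings which, given a cut at $0$, are i.i.d. with finite mean length. For a context tree with $\mathbb E_\mu|c_\tau(X_{<0})|<\infty$ the cuts can be chosen visible: for some $k$, the event that $s$ is a cut depends only on $X_{s-k}^\infty$.*

Let $T_w=\inf\{n\ge1:X_{<n}\in[w]\}$. We say that $\mu$ has *exponential rates* if, for every string $v$ and every $\delta>0$, the frequency of $v$ in $X_0^{n-1}$ differs from $\mu(v)$ by more than $\delta$ with exponentially small probability.

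**Theorem 4.2** (Two-sided codings). *Let $\mu$ be totally ergodic with finite mean memory.*

1. *Suppose that some autonomous $w$ with $\mu(w)>0$ satisfies $\sup_{x\in[w]}\mathbb P_x(T_w>n)\le Ce^{-cn}$, with $c>0$. Then $\mu$ has a finitary coding.*
2. *Suppose that $P(a|x)\le e^{v_k}P(a|x')$ whenever $x,x'$ share their last $k\ge1$ symbols, where $\sum_kv_k<\infty$. Then $\mu$ has a finitary coding if and only if the return time to some symbol of positive probability has an exponential tail.*
3. *Suppose that $\lambda_k$ decays exponentially. Then $\mu$ has a finitary coding if and only if it has exponential rates.*

Total ergodicity is necessary for any factor of an i.i.d. process. Part 3 is a converse, in this class, to a theorem of Marton and Shields (1994).

**Theorem 4.3** (Optimality). *Let $(p_k)_{k\ge0}$ be non-increasing with $\sum_kp_k=\infty$. There is a probabilistic context tree on a countable alphabet, with $H=A^{-\mathbb N}$ and with a stationary compatible law $\mu$, such that:*

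- *one symbol has probability $1/2$ after every past;*
- *the kernel is uniformly ergodic;*
- *$\mu(|c_\tau(X_{<0})|>k)\le p_k+e^{-k/18}$ for all $k\geq1$;*
- *$\mu$ is not a factor of any i.i.d. process.*

In particular, for non-increasing $p_k\ge(k+1)^{-2}$, uniform ergodicity characterizes perfect simulation among all chains with $\lambda_k=O(p_k)$ if and only if $\sum_kp_k<\infty$.

## 5. Proof of Theorem 4.1

### 5.1. Autonomous strings

Dominated convergence gives $\rho(v)=\sum_a\alpha(a|v)\rho(va)$. Hence the formula $\nu_w(y)=\alpha(y|w)\rho(wy)$ defines a measure on infinite futures, of total mass $\rho(w)$. It is the law of the killed chain, restricted to the event of survival. By (1), $\nu_w\le\mathbb P_x$ for $x\in[w]$.

A *loop* at $w$ is a non-empty string $y$ such that $\alpha(y|w)>0$ and $wy$ ends with $w$.

**Lemma 5.1.** *Let $\mu$ have finite mean memory.*

*(a) Some autonomous string $w$ has $\mu(w)>0$.*

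*(b) If $\mu$ is totally ergodic, every such $w$ has loops of all sufficiently large lengths.*

*Proof.* (a) We have $\rho_n(v)-\rho_{n+1}(v)=\sum_{|y|=n}\alpha(y|v)\omega(vy)$ and $\mu(v)\alpha(y|v)\le\mu(vy)$. Therefore
$$
\sum_{|v|=k}\mu(v)\big(\rho_n(v)-\rho_{n+1}(v)\big)\le\lambda_{k+n}. \tag{6}
$$
Summing over $n$ gives $\sum_{|v|=k}\mu(v)(1-\rho(v))\le\sum_{i\ge k}\lambda_i$. The right side is less than $1$ for large $k$.

(b) By (1), the set of loop lengths is closed under addition. Suppose that it is contained in $d\mathbb Z$ for some $d\ge2$, which includes the case where it is empty. Then along $\nu_w$-almost every future, the past ends with $w$ only at multiples of $d$. So with $\mu$-probability at least $\mu(w)\rho(w)$, we have $X_{<1+id}\notin[w]$ for all $i\ge0$. This contradicts the ergodic theorem for the $d$-th power of the shift. The loop lengths thus form a semigroup with greatest common divisor $1$. ∎

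### 5.2. Necessity

The implication $4\Rightarrow1$ is trivial.

Assume 1. Compare $X^{0,x}$ with the trajectory started at time $0$ from an independent $\mu$-distributed past. This gives
$$
\big|\mathbb P_x(X_n^{n+|v|-1}=v)-\mu(v)\big|\le\mathbb P\big(\theta[0,|v|-1]<-n\big)\longrightarrow0,
$$
which is 2. Finite mean memory was not used in this step.

Assume 2. Every string of positive probability is then accessible, so Lemma 5.1(a) gives 3. Conditioning on the remote past also shows that every compatible law has the same finite-dimensional distributions as $\mu$.

### 5.3. The two properties of the update function

Assume 3, and let $F$ be the function of Section 4.

**Lemma 5.2.** *If $J_{s+i}=m-i$ and $U_{s+i}<\eta$ for $0\le i<m$, then $X^{s,x}_{<s+m}\in[w]$ for every $x\in H$.*

*Proof.* Suppose that $j\ge1$ and $h_j(x)\ge c_j$. Let $q$ be the $P(\cdot|x)$-mass of the symbols $a$ with $h_{j-1}(xa)\ge c_j-\eta$. Then
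$$
c_j\le\sum_aP(a|x)h_{j-1}(xa)\le q+c_j-\eta,
$$
so $q\ge\eta$. By (3), these symbols are good for $(j,x)$. Hence for $u<\eta$ the symbol $a=F((j,u),x)$ is good, and it satisfies $h_{j-1}(xa)\ge c_{j-1}$.

Start from $h_m\ge c_m$ and apply this $m$ times. The resulting past has $h_0\ge c_0>0$, so it lies in $[w]$. ∎

**Lemma 5.3.** *With positive probability, the run from $w$ never meets $\star$.*

*Proof.* Consider the killed chain with transitions $\alpha$. When it has produced $y_0^n$, its conditional probability of surviving forever is $\rho(wy_0^n)$. By Lévy's zero–one law, $\rho(wy_0^n)\to1$ for $\nu_w$-almost every $y$. Since $\rho_m\ge\rho$, there is $n_0$ such that the set
$$
D=\{y:\ wy_0^n\text{ is informative for all }n\ge n_0\}
$$
has $\nu_w(D)>0$.

Condition on $J_0=\dots=J_{n_0-1}=0$. If $y_0^n$ is a prefix of an element of $D$, then by (5) the run from time $0$ produces it with probability $\alpha(y_0^n|w)\ge\nu_w(y_0^n)$. Sum over these prefixes and let $n\to\infty$. The run survives with unconditional probability at least $(m+1)^{-n_0}\nu_w(D)$. ∎

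### 5.4. The coalescence time

By independence and Lemma 5.3, $\gamma=\mathbb P(E(0,\infty))>0$. On $E(s,t)$, Lemma 5.2 and (4) show that every trajectory started at or before $s$ agrees with the run on $[s+m,t]$. Thus
$$
\theta[t]\ge\theta^*[t]:=\sup\{s\le t-m:\ E(s,t)\text{ holds}\}.
$$
By ergodicity, $E(s,\infty)$ holds a.s. for some $s\le-m$. So $\theta[0,\infty]>-\infty$, and Algorithm 1 stops and returns the output of the CFTP.

Let $N$ be the number of times $t\ge0$ with $\theta^*[t]<0$. By stationarity,
$$
\mathbb EN=\sum_{t\ge0}\mathbb P(\theta^*[0]<-t)=\mathbb E|\theta^*[0]|.
$$
The event $\{\theta^*[t]<0\}$ depends only on $\xi_0^t$. So the $i$-th time $t_i$ counted by $N$ is a stopping time. Given $t_i<\infty$, the event $E(t_i+1,\infty)$ has probability $\gamma$, and it forces $N\le i+m$. Hence
$$
\mathbb P(N\ge i+m+1)\le(1-\gamma)\,\mathbb P(N\ge i),\qquad i\ge1 .
$$
It follows that $\mathbb E|\theta^*[0]|\le(m+1)/\gamma$. This proves 4.

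### 5.5. Existence

Sections 5.3 and 5.4 did not use $\mu$. Suppose that $H$ is closed and 3 holds, and let $X$ be the output of the CFTP. It is stationary. Its past $X_{<0}$ is a function of $\xi_{<0}$, and it lies in $H$ because it is the limit of $X^{s,x}_{<0}$ as $s\to-\infty$.

Let $v$ be the string $w$ followed by the symbols produced before time $0$ by the run from $w$ at time $\theta^*[0]+m$. Then $X_{<0}\in[v]$, and
$$
X_0=\hat F(\xi_0,v)=F(\xi_0,X_{<0}).
$$
So $X$ is compatible with $P$. Finally, (5) and (4) give
$$
\lambda_k\le\mathbb P\big(\hat F(\xi_0,X_{-k}^{-1})=\star\big)\le\mathbb P\big(|w|+|\theta^*[0]|>k\big),
$$
which is summable. ∎

## 6. Proofs of the corollaries and of Proposition 4.1

### 6.1. Proof of Corollary 4.1

A CFTP gives uniqueness. It also makes $\mu$ a factor of an i.i.d. process, hence totally ergodic.

Conversely, the Markov chain $x\mapsto xa$ is Feller on the compact set $H$. Its invariant measures correspond to the stationary compatible laws, so it has only one. Cesàro averages of the iterates of a continuous function therefore converge uniformly.

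Apply this to the indicator of $[w]$, with $w$ from Lemma 5.1(a). We obtain $N$ such that each $x$ has a time $n(x)\le N$ with $\mathbb P_x(X_{<n(x)}\in[w])\ge\mu(w)/2$. By Lemma 5.1(b), we can fix a loop of each length in $[n_0,n_0+N]$, for some $n_0$. Appending the loop of length $n_0+N-n(x)$ shows that $w$ is accessible, with $m=n_0+N$. ∎

### 6.2. Proof of Corollary 4.2

In a one-sided finitary coding, $X_n^{n+|v|-1}$ is determined by $\xi_0^\infty$ on an event of $\sigma(\xi_0^\infty)$ whose probability tends to $1$. Since $\xi_0^\infty$ is independent of $X_{<0}$, the stated convergence follows.

Conversely, take $w$ from Lemma 5.1(a), and $m$ such that $h_m(x)=\mathbb P_x(X_{<m}\in[w])\ge\mu(w)/2$ for almost every $x$. Let $H'$ be the set of $x\in H$ such that $h_m(xy)\ge\mu(w)/2$ for every string $y$, possibly empty, with $P(y|x)>0$.

The set $H'$ is stable under transitions of positive probability, and it has full measure by stationarity. Restricting the kernel to $H'$ can only increase $\alpha$. For the restricted kernel, $\mu$ thus has finite mean memory, and $w$ is autonomous and accessible. Theorem 4.1 applies. ∎

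### 6.3. Proof of Proposition 4.1

For $j=0$, the construction of Section 4 involves neither $w$ nor $m$. It defines functions $F_0$ and $\hat F_0$ for every kernel, which form the maximal coupling of Comets et al. (2002).

Given $X$, draw the variables $U_t$ independently and uniformly on the sets $\{u:F_0(u,X_{<t})=X_t\}$. Then $U_t$ is uniform and independent of $\mathcal G_t=\sigma(X_{<t},U_{<t})$. The pair $(X,U)$ is a factor of the product of $X$ with an i.i.d. process. So it is ergodic, and it is totally ergodic if $\mu$ is.

Take $w$ from Lemma 5.1(a). Let $D_s$ be the number of steps of the $\hat F_0$-run from $w$ at time $s$, up to and including its first $\star$. Call $s$ a *cut* if $X_{<s}\in[w]$ and $D_s=\infty$. This event has probability $\mu(w)\rho(w)>0$.

Condition on a cut at $0$. The conditioning event is the intersection of an event of $\mathcal G_0$ and an event of $\sigma(U_0^\infty)$, so these two $\sigma$-algebras remain independent. The future $X_0^\infty$ and the later cuts are now functions of $U_0^\infty$. By (4), a time $s<0$ is a cut exactly when $X_{<s}\in[w]$ and its run has no $\star$ before time $0$. This is an event of $\mathcal G_0$.

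So the strings between cuts after $0$ are independent of those before $0$. Under this conditioning the sequence of strings is stationary, hence i.i.d. By Kac's formula, the mean length is $1/(\mu(w)\rho(w))$.

For a context tree, choose $k$ with $\sum_{t\ge0}\mu(|c_\tau(X_{<t})|>t+k)<1$. For some $w$ of length $k$, the event
$$
\{X_{<0}\in[w]\}\cap\{wX_0^{t-1}\text{ ends with a context for every }t\ge0\}
$$
has positive probability. Let its translates define the cuts. The restriction of $\mathbb P_x$ to the second event is the same for all $x\in[w]$, so past and future are independent given a cut at $0$. Given such a cut, earlier cuts are determined by the past and later cuts by the future. We conclude as before. ∎

## 7. Proof of Theorem 4.2

We use Theorems 1 and 2 of Angel and Spinka (2021), which state that the following processes have finitary codings:

- a stationary irreducible aperiodic countable Markov chain with exponential return times;
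- a stationary renewal process whose gaps have an exponential tail and greatest common divisor $1$.

### 7.1. An allocation lemma

We need a coupling which bounds the length of an excursion in advance, without reading more of the past. The tool is a continuous form of the parking argument of Konheim and Weiss (1966).

**Lemma 7.1.** *Let masses $b_i$ and thresholds $t_i\in[0,1)$ be indexed by a countable well-ordered set. Suppose that $\sum_{i:\,t_i\ge t}b_i\le1-t$ for all $t\in[0,1]$. Treat the indices in order, and give $i$ the leftmost portion of measure $b_i$ of the unoccupied part of $[t_i,1)$. Then there is always enough room.*

*Proof.* Let $i$ be the first index which does not fit, and give it all the room left in $[t_i,1)$. Let $t\le t_i$ be the least number such that $[t,1)$ is now occupied up to a null set.

An index $j$ with positive mass in $[t,1)$ must have $t_j\ge t$, since otherwise $[t_j,t)$ would be occupied too. As $i$ was only partly placed, we get $1-t<\sum_{j:\,t_j\ge t}b_j$. This is a contradiction. ∎

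### 7.2. Proof of part 1

**Blocks.** By Lemma 5.1(b), choose loops $y^{(1)},y^{(2)}$ at $w$ with coprime lengths $\ell_1,\ell_2$. From $x\in[w]$, run the chain until the first $n\ge\ell_i$ with $X_{<n}\in[w]$, and call the resulting string an *$i$-block*. The loop $y^{(i)}$ is an $i$-block.

The last excursion of an $i$-block starts at one of $\ell_i$ possible times. So, uniformly in $x$ and $i$, the block has length at least $n$ with probability at most
$$
Q_n=\min(1,C'e^{-cn}),
$$
where $C'$ is large enough that $Q_1=1$. For $u\in[0,1)$ let $G(u)=\max\{n\ge1:u\ge1-Q_n\}$. If $U$ is uniform, then $\mathbb P(G(U)\ge n)=Q_n$.

Split the probability $P(e|x)$ of each $i$-block $e$ into pieces $(k,e)$, $|w|\le k\le\infty$. The first has mass $\alpha(e|w)$, the next ones have the successive increments of $\alpha(e|x_{-k}^{-1})$, and the piece $(\infty,e)$ has the rest. Order the pieces lexicographically, using a fixed enumeration of the blocks. Give $(k,e)$ the threshold $1-Q_{|e|}$. The bound above is exactly the hypothesis of Lemma 7.1.

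Let $\xi_t=(I_t,U_t)$ be i.i.d. and uniform on $\{1,2\}\times[0,1)$. The lemma defines a block $B((i,u),x)$ for almost every $u$. It has the law of an $i$-block, and its length is at most $G(u)$. The map $B$ is Borel, by induction along the ordering.

For $v$ ending with $w$, the pieces with $k\le|v|$ are placed first, so their positions depend only on $v$. They define a function $\hat B(\xi,v)$ which satisfies the analogue of (4). Given $I=i$, it equals the $i$-block $e$ with probability $\alpha(e|v)$.

Trajectories and runs now proceed block by block, and a block starting at time $t$ uses $\xi_t$. Given the successive types, a run from $w$ begins with blocks $e_1,\dots,e_n$ with probability $\alpha(e_1\cdots e_n|w)\ge\nu_w(e_1\cdots e_n)$. Since $\nu_w\le\mathbb P_x$, $\nu_w$-almost every future decomposes into blocks of these types. Hence the run survives forever with probability at least $\rho(w)$.

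**Synchronization.** Put
$$
W_t=\sup_{s<t}\big(s+G(U_s)-t\big),\qquad\text{so that}\qquad W_{t+1}=\max(W_t,G(U_t))-1 .
$$
Every trajectory started at or before $t$ begins a block at some time in $[t,t+W_t]$.

Let $K+1$ be the least value of $G$. Then $W$ is a stationary irreducible aperiodic Markov chain on $\{K,K+1,\dots\}$. It has exponential return times, because
$$
\mathbb E\big[e^{cW_1/2}\mid W_0\big]\le e^{-c/2}e^{cW_0/2}+\mathbb E\,e^{cG(U_0)/2}.
$$
So $W$ has a finitary coding. Given $W$, the variables $\xi_t$ are independent, with laws depending only on $(W_t,W_{t+1})$. Hence $(W,\xi)$ has a finitary coding.

Let $\Lambda$ be the set of non-negative integer combinations of $\ell_1$ and $\ell_2$. Choose $L>K$ such that $L-j\in\Lambda$ for $0\le j\le K$. For each $j\in[0,L)$ with $L-j\in\Lambda$, choose $i(j)$ with $L-j-\ell_{i(j)}\in\Lambda$. Let $S_t$ be the event that $W_t=K$ and that, for all these $j$,
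$$
I_{t+j}=i(j),\qquad \hat B(\xi_{t+j},w)=y^{(i(j))}.
$$
This event has positive probability. On it, every trajectory started at or before $t$ follows loops until it begins a block exactly at time $t+L$.

**The coding.** Let $S_t^\infty$ be the event that $S_t$ holds and the run from $w$ at time $t+L$ survives forever. It has positive probability. By ergodicity it occurs for infinitely many negative and infinitely many positive $t$.

To compute $\tilde X_n$, search backward for a time $t\le n-L$ such that $S_t$ holds and the run from time $t+L$ covers $n$ before meeting $\star$. Output the symbol of this run at time $n$. The search stops a.s. and reads only $(W,\xi)_t^n$. All trajectories started at or before $t$ take this same value at time $n$. Thus $\tilde X$ is a stationary finitary function of $(W,\xi)$, and it has a finitary coding.

To identify its law, start a trajectory at time $0$ from an independent past with law $\mu(\cdot\mid X_{<0}\in[w])$. The string frequencies of this trajectory are those of $\mu$. It eventually coincides with $\tilde X$, because $S_t^\infty$ occurs for some $t\ge0$. So $\tilde X$ has law $\mu$. ∎

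### 7.3. Proof of parts 2 and 3

A finitary coding implies exponential rates (Marton and Shields, 1994). Indeed, the indicator of a string lies between two bounded functions of finitely many noise variables whose means are arbitrarily close. Hoeffding's inequality applies to these functions along arithmetic progressions. Exponential rates in turn imply exponential return times. This proves necessity in both parts.

For sufficiency in part 2, let $V=\sum_{k\ge1}v_k$ and let $b$ be the given symbol. A string $v$ of length $k\ge1$ has $1-\omega(v)\ge e^{-v_k}$, so $\rho(b)\ge e^{-V}$. Moreover $P(y|x)\le e^VP(y|x')$ for all strings $y$ and all $x,x'\in[b]$. The exponential tail of $T_b$ is therefore uniform on $[b]$, and part 1 applies.

For part 3, use the cuts of Section 6.3. Let $\sigma_1$ be the first $s\ge0$ with $X_{<s}\in[w]$. If $D_{\sigma_i}<\infty$, let $\sigma_{i+1}$ be the first such $s\ge\sigma_i+D_{\sigma_i}$. These are stopping times for $(\mathcal G_t)$. So the variables $D_{\sigma_i}$ are independent copies of $D_0$, observed until the first infinite one.

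We have $\mathbb P(D_0=\infty)=\rho(w)>0$, and (6) gives $\mathbb P(D_0=n+1)\le\lambda_{n+|w|}/\mu(w)$. Hence the sum $S$ of the finite $D_{\sigma_i}$ has an exponential tail.

Suppose that $[0,n)$ contains no cut. Then every $s\in[0,n)$ with $X_{<s}\in[w]$ lies in one of the finite intervals $[\sigma_i,\sigma_i+D_{\sigma_i})$, so there are at most $S$ such times. Therefore
$$
\mathbb P(\text{no cut in }[0,n))\le\mathbb P\Big(S\ge\tfrac n2\mu(w)\Big)+\mu\Big(\#\{0\le s<n:X_{<s}\in[w]\}\le\tfrac n2\mu(w)\Big).
$$
Both terms are exponentially small.

The cuts thus form a renewal process whose gaps have an exponential tail. Their greatest common divisor is $1$, by total ergodicity of $(X,U)$. Code this renewal process finitarily, and fill each gap independently with a string conditioned on its length. ∎

## 8. Proof of Theorem 4.3

We use the following facts.

- There is a K-automorphism of finite entropy which is not loosely Bernoulli (Feldman, 1976; Kalikow, 1982).
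- Every ergodic automorphism of finite entropy is isomorphic to a uniquely ergodic subshift on a finite alphabet (Krieger, 1972).
- Factors of i.i.d. processes are Bernoulli (Ornstein, 1974), hence loosely Bernoulli. The latter property passes to induced maps and to factors (Ornstein, Rudolph and Weiss, 1982).

Fix a uniquely ergodic subshift $\Sigma$ whose measure is weakly mixing and not loosely Bernoulli. We recode it so that each symbol can be predicted from a short suffix. We then slow it down with coin tosses, as in Feldman's construction.

### 8.1. Markers

**Lemma 8.1.** *Let $(r_n)_{n\ge0}$ be non-increasing with infinite sum, and let $q\ge1$. There is a periodic set $M\subset q\mathbb Z$ containing $0$ such that, for every $n\ge0$, the points of $M$ preceded by a gap longer than $n$ have density at most $r_n$.*

*Proof.* Choose $J$ with $q\sum_{j=1}^Jr_{jq}>1$. For large $K$, the integers $n_j=\lfloor Kr_{jq}\rfloor$ satisfy $q\sum_{j=1}^Jn_j\ge K$. Form one period from gaps with lengths in $\{q,\dots,Jq\}$, exactly $n_j$ of which have length at least $jq$. The period has length $q\sum_jn_j\ge K$.

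Given $n$, let $j=\lfloor n/q\rfloor+1$. The density in question is $0$ if $j>J$. Otherwise it is at most $n_j/K\le r_{jq}\le r_n$. ∎

Set $M_0=\mathbb Z$ and $q_0=1$. For $k\ge1$, apply the lemma with $q=q_{k-1}$ and $r_n=2^{-k}p_{3n}$. This gives a set $M_k$ with a period $q_k$ which is a multiple of $q_{k-1}$. The sets $M_k$ decrease, and their densities tend to $0$.

Let $O=\varprojlim\mathbb Z/q_k\mathbb Z$ be the corresponding odometer. For $o\in O$, put $M_k(o)=\{i:i+o\in M_k \bmod q_k\}$. The *level* of a site $i$ is $\sup\{k:i\in M_k(o)\}$. The set $O'$ of those $o$ for which all levels are finite is invariant and has full Haar measure.

The product $O\times\Sigma$ is uniquely ergodic, because an ergodic group rotation and a weakly mixing system have only the product joining.

### 8.2. A predictable recoding

Let $(o,y)\in O'\times\Sigma$ and let $i$ be a site of level $k$. Let $[b,b')$ be the interval between consecutive points of $M_{k+1}(o)$ which contains $i$. Define
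$$
Z_i=\big(k,\ \ i+o\bmod q_{k+1},\ \ y_b^{b'-1}\big).
$$
This is a stationary process on a countable alphabet, and $\Sigma$ is a factor of it. Denote its law by $\pi$.

Call a finite string *legal* if it occurs in $Z(o,y)$ for some $(o,y)\in O'\times\Sigma$. Substrings of legal strings are legal, and every legal string has a legal one-symbol continuation. The occurrence of a given string at a given place is the trace of a clopen subset of $O\times\Sigma$. By unique ergodicity, the frequency of a string $z$ in legal strings of length $N$ therefore tends to $\pi(z)$ uniformly.

Suppose that $0$ has level $k$, and let $-\ell$ be the preceding point of $M_k(o)$. The site $-\ell$ has some level $k'\ge k$, and $(-\ell,0]$ contains no point of $M_{k+1}(o)$. So the interval recorded in $Z_{-\ell}$ contains the interval recorded in $Z_0$. The symbol $Z_{-\ell}$ also records the position modulo $q_{k'+1}$. It follows that $Z_0$ is the only legal continuation of $Z_{-\ell}^{-1}$.

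If $k=0$, then $\ell=1$. Lemma 8.1 thus gives
$$
\mathbb P(\ell>n)\le\sum_{k\ge1}2^{-k}p_{3n}=p_{3n},\qquad n\ge1. \tag{7}
$$

### 8.3. The context tree

Let $A$ consist of the legal symbols and a blank. For a past $x$, let $\tilde x$ be $x$ with its blanks deleted.

Let $f(x)$ be the first symbol $a$ such that $za$ is legal for every legal suffix $z$ of $\tilde x$, including the empty one. If there is no such symbol, call $x$ *exceptional* and let $f(x)$ be the first legal symbol. The kernel produces a blank or $f(x)$, each with probability $1/2$. The context of $x$ is its shortest suffix $v$ such that $f$ is constant on $[v]$, or $x$ itself if there is none.

Suppose that $\tilde x$ ends with a legal string whose only legal continuation is $a$. Then $a$ continues every shorter suffix. It also continues every longer legal suffix, because that suffix has some continuation. So $f(x)=a$.

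Let $\mu$ be the stationary law obtained by placing blanks with fair coins and writing an independent copy of $Z$ in the other sites. By the previous paragraph, $\mu$ is compatible with the kernel. Moreover, the context has length at most $k$ whenever the last $k$ sites contain at least $\ell$ non-blank symbols. By (7) and Hoeffding's inequality,
$$
\mu\big(|c_\tau(X_{<0})|>k\big)\le\mathbb P\big(\ell>\lfloor k/3\rfloor+1\big)+\mathbb P\big(\mathrm{Bin}(k,\tfrac12)\le k/3\big)\le p_k+e^{-k/18}.
$$

### 8.4. Uniform ergodicity and absence of a coding

From any past $x$, the sequence $z_1z_2\dots$ of future non-blank symbols is deterministic. If $\tilde x$ has a longest legal suffix, then $x$ is not exceptional, and the next past again has a longest legal suffix. After $f(x)$ is appended to an exceptional past, there is a longest legal suffix. So at most one of the $z_i$ is produced from an exceptional past.

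The sequence $z_1z_2\dots$ thus consists of at most two parts, all of whose finite substrings are legal. The frequency of a string $z$ in a window of length $N$ tends to $\pi(z)$, uniformly in $x$ and in the position of the window.

Let $v$ be a string with non-blank part $z$, and let $B_n$ have law $\mathrm{Bin}(n,\frac12)$. Then
$$
\mathbb P_x(X_n^{n+|v|-1}=v)=2^{-|v|}\,\mathbb P\big(z_{B_n+1}\dots z_{B_n+|z|}=z\big).
$$
For fixed $i$, the total variation distance between $B_n$ and $B_n+i$ tends to $0$. Average over $0\le i<N$, and let first $n$ and then $N$ tend to infinity. The right side converges to $2^{-|v|}\pi(z)=\mu(v)$, uniformly in $x$. This is uniform ergodicity.

Finally, the map induced by the shift on the event $\{X_0\text{ is not blank}\}$ has $Z$ as a factor, and hence also $\Sigma$. If $\mu$ were a factor of an i.i.d. process, then $\Sigma$ would be loosely Bernoulli, which is false. ∎

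## 9. Final comments and references

Splitting a kernel according to the depth of the past goes back to Berbee (1987), Kalikow (1990) and Comets et al. (2002). Path-dependent minorants and admissible pasts were used by De Santis and Piccioni (2012) and De Santis et al. (2025). What we add is the arrangement of the pieces in Section 4 and Lemma 7.1, which controls all trajectories at once and keeps the dependence on the past local.

The cuts of Proposition 4.1 follow the schemes of Lalley (1986), Comets et al. (2002) and Gallo (2011). A general framework for such schemes is given by Foss and Zachary (2013). The use of a dominating queue, here the chain $W$, is inspired by Kendall (2004).

The results have three limitations. Some chains with infinite mean memory can be perfectly simulated, for instance under the condition of Comets et al. (2002), and we do not characterize those. The example of Theorem 4.3 uses an infinite alphabet, so it does not settle the threshold for finite alphabets. Finally, as in the Foss–Tweedie theorem, the algorithm is theoretical: implementing it requires the infima which define $\alpha$ and $\hat h_j$.

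**References**

- Angel, O., Spinka, Y. (2021). Markov chains with exponential return times are finitary. *Ergodic Theory Dynam. Systems* 41.
- Berbee, H. (1987). Chains with infinite connections: uniqueness and Markov representation. *Probab. Theory Related Fields* 76.
- Comets, F., Fernández, R., Ferrari, P. A. (2002). Processes with long memory: regenerative construction and perfect simulation. *Ann. Appl. Probab.* 12.
- De Santis, E., Laxa, K., Löcherbach, E. (2025). A new look at perfect simulation for chains with infinite memory. arXiv:2510.24996.
- De Santis, E., Piccioni, M. (2012). Backward coalescence times for perfect simulation of chains with infinite memory. *J. Appl. Probab.* 49. See also arXiv:1004.0113.
- Feldman, J. (1976). New K-automorphisms and a problem of Kakutani. *Israel J. Math.* 24.
- Foss, S. G., Tweedie, R. L. (1998). Perfect simulation and backward coupling. *Stochastic Models* 14.
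- Foss, S., Zachary, S. (2013). Stochastic sequences with a regenerative structure that may depend both on the future and on the past. *Adv. Appl. Probab.* 45.
- Gallo, S. (2011). Chains with unbounded variable length memory: perfect simulation and a visible regeneration scheme. *Adv. Appl. Probab.* 43. arXiv:0907.2150.
- Gallo, S., Garcia, N. L. (2013). Perfect simulation for locally continuous chains of infinite order. *Stochastic Process. Appl.* 123.
- Gallo, S., Takahashi, D. Y. (2014). Attractive regular stochastic chains: perfect simulation and phase transition. *Ergodic Theory Dynam. Systems* 34.
- Garivier, A. (2015). Perfect simulation of processes with long memory: a "coupling into and from the past" algorithm. *Random Structures Algorithms* 46.
- Kalikow, S. (1982). $T,T^{-1}$ transformation is not loosely Bernoulli. *Ann. of Math.* 115.
- Kalikow, S. (1990). Random Markov processes and uniform martingales. *Israel J. Math.* 71.
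- Kendall, W. S. (2004). Geometric ergodicity and perfect simulation. *Electron. Comm. Probab.* 9.
- Konheim, A. G., Weiss, B. (1966). An occupancy discipline and applications. *SIAM J. Appl. Math.* 14.
- Krieger, W. (1972). On unique ergodicity. *Proc. Sixth Berkeley Symposium*, vol. II.
- Lalley, S. P. (1986). Regenerative representation for one-dimensional Gibbs states. *Ann. Probab.* 14.
- Marton, K., Shields, P. C. (1994). The positive-divergence and blowing-up properties. *Israel J. Math.* 86.
- Oliveira, R. I. (2015). Stochastic processes with random contexts: a characterization and adaptive estimators for the transition probabilities. *IEEE Trans. Inform. Theory* 61.
- Ornstein, D. S. (1974). *Ergodic Theory, Randomness, and Dynamical Systems.* Yale University Press.
- Ornstein, D. S., Rudolph, D. J., Weiss, B. (1982). Equivalence of measure preserving transformations. *Mem. Amer. Math. Soc.* 262.
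- Propp, J. G., Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* 9.
- Rudolph, D. J. (1982). A mixing Markov chain with exponentially decaying return times is finitarily Bernoulli. *Ergodic Theory Dynam. Systems* 2.
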